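\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{result}[1]{\par\medskip\noindent{\bf #1}\itshape}{\par\medskip}

\begin{document}

\title{Instability of peakon wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Keywords:} Peakons, EPDiff equation, Singular solutions, Wave
fronts, Orbital stability, Tangential momentum, Lagrangian coordinates,
Leray--Schauder degree

\begin{abstract}
Peakons are orbitally stable solutions of the Camassa--Holm (CH) equation on
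the line. Their counterparts for the EPDiff equation are wave fronts of
codimension one, which have been conjectured to be stable too. We show that
flat fronts are orbitally unstable in the energy norm in every dimension
$n\ge2$. A smooth perturbation, arbitrarily small in any given $H^k$ norm, can
reduce the speed of a flat front to an arbitrarily small fraction of its
initial value, or keep that speed oscillating forever. The perturbed solutions
are global and uniformly Lipschitz. Expanding spherical fronts in $\R^n$ are
also orbitally unstable: smooth solutions of finite energy that start
arbitrarily near their orbit become almost divergence free.
\end{abstract}

\section{Introduction}

The peakon of Camassa and Holm \cite{CaHo1993} is the traveling wave
\begin{equation}\label{peakon}
u(x,t)=c\,e^{-|x-ct|}\,,
\end{equation}
where its width has been taken as the unit of length. It solves the case $n=1$
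of the EPDiff equation
\begin{equation}\label{EPDiff}
\bmm_t+\bu\cdot\nabla\bmm+\nabla\bu^T\cdot\bmm+\bmm\,{\rm div}\,\bu=0\,,
\qquad \bmm=\bu-\Delta\bu\,,
\end{equation}
which conserves the energy $\|\bu\|_{H^1}^2$. For $n\ge2$ the peakon becomes
a wave front, with momentum supported on a curve or a surface. Holm's review
\cite{Ho2006} asserts, on numerical evidence, that these solutions of
codimension one are stable. It poses the proof as an open problem, and refers
for $n=1$ to the theorem of Constantin and Strauss \cite{CoSt2000}.

We take stability in the sense of that theorem. An orbit is {\it orbitally
stable} if solutions that start sufficiently near it in $H^1$ stay near it in
$H^1$ for as long as they exist. In this sense the assertion fails in every
dimension $n\ge2$. The cause is momentum tangent to the front, which has no
analogue on the line. A front can absorb weak tangential momentum that lies in
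its path, and its velocity then turns away from its normal. Theorem 1 shows
that the turning can be prescribed in advance, for all time and through any
angle less than a right angle. Theorem 2 transfers the instability to circles
in the plane and to spheres in space.

\section{Background for the stability of wave fronts}

Peakon wave fronts were introduced and simulated by Holm and Staley
\cite{HoSt2003,HoSt2013}. Holm and Marsden \cite{HoMa2005} explained their
canonical Hamiltonian structure. On the line, the orbital stability found in
\cite{CoSt2000} needs no sign condition on the momentum. Molinet \cite{Mo2018}
proved asymptotic stability when the momentum is nonnegative, and orbital
stability in the one-dimensional $b$-family is treated in \cite{bfam2026}.
Natali and Pelinovsky \cite{NaPe2020} showed that perturbations of a CH peakon
can grow in $W^{1,\infty}$ and break. These perturbations remain small in
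$H^1$.

The closest earlier result in higher dimensions is due to McLachlan and
Marsland \cite{McMa2006}. They linearized the equations of a momentum sheet in
the plane. For the $H^1$ metric they proved that a straight sheet moving along
its normal is linearly stable in Eulerian variables. They also found linear
instabilities in most other cases, including algebraic growth for expanding
circles. Our results are nonlinear, and they include the case that is linearly
stable. The two are compatible, because our perturbations carry momentum off
the sheet. Circular and straight sheets with tangential momentum were studied
by Holm {\it et al.} \cite{HoPuSt2004}. Blow-up in the plane in the presence
of tangential momentum is studied by Luo {\it et al.} \cite{LuYiZh2026}.
Blow-up plays no part in what follows.

\paragraph{Plane waves.}
Let $\bu=(u,v)$ and $\bmm=(m,\rho)$ depend only on $t$ and $x=x_1$, with $v$
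and $\rho$ in $\R^{n-1}$. We regard such fields as living on
$\R\times\mathbb{T}^{n-1}$, with a torus of unit volume, so their norms are
norms on the line. Equation (\ref{EPDiff}) becomes
\begin{equation}\label{plane}
m_t+\big(um+\tfrac12|\bu|^2-\tfrac12|\bu_x|^2\big)_x=0\,,\qquad
\rho_t+(u\rho)_x=0\,,
\end{equation}
where $\bu=G*\bmm$ and $G(x)=\frac12e^{-|x|}$. A weak solution satisfies
(\ref{plane}) in the sense of distributions. The first equation is equivalent
to
\begin{equation}\label{pressure}
u_t+uu_x+\Pi_x=0\,,\qquad \Pi=G*f\,,\qquad
f=u^2+\tfrac12u_x^2+\tfrac12|v|^2-\tfrac12|v_x|^2 .
\end{equation}
For $n=2$ this is the modified two-component CH system of Holm {\it et al.}
\cite{HoONTr2009}. The {\it flat front} is (\ref{peakon}) with $v=0$. The
symmetry $\bu\mapsto\lambda\bu(\cdot,\lambda t)$ allows us to give it unit
speed.

\paragraph{Two sheets with orthogonal momenta.}
Suppose $\bmm=\mathbf{p}_1\delta(x-q_1)+\mathbf{p}_2\delta(x-q_2)$. The force
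between the sheets is proportional to $\mathbf{p}_1\cdot\mathbf{p}_2$, so
orthogonal momenta stay constant. For example, if
$\mathbf{p}_1=(\frac25,-\frac45)$ and $\mathbf{p}_2=(\frac85,\frac45)$, then
the separation $d=q_2-q_1>0$ obeys
\[
\dot d=\tfrac65\,\big(G(0)-G(d)\big).
\]
This solution tends to the orbit of the flat front as $t\to-\infty$, and it
later splits in two. It is the borderline case in the classification of pair
collisions in \cite{HoONTr2009}, and we do not claim it as new. Similar capture
orbits of point momenta appear in \cite{McMa2007}. We observe that it already
contradicts orbital stability. With the periodic Green's function it does so
on $\mathbb{T}^n$ as well. However, the perturbation is small only because it
is narrow. Its slope $v_x$ between the sheets is of order one. Our main task
is to obtain instability from perturbations whose derivatives are small too.

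\paragraph{A sheet with momentum ahead of it.}
We use Lagrangian labels $a\in[0,L]$ and the ansatz
\begin{equation}\label{ansatz}
\bmm=p(t)\,\be_1\,\delta(x-q(t))+\int_0^L\bP(a,t)\,\delta(x-Q(a,t))\,da\,,
\qquad \bP=\big(P(a,t),\rho_0(a)\big).
\end{equation}
Here $\bP$ is continuous, $Q$ is the flow of $u$ with $Q(a,0)=a$, and
$q=Q(0,t)$. Write $z=Q-q$ for the distance to the front, and $J=Q_a$. The
slope $\bu_x(Q,t)$ is
\begin{equation}\label{slope}
\bW=(w,E)=-p\,G(z)\,\be_1-\int_0^L\sgn(a-b)\,G\big(Q(a)-Q(b)\big)\bP(b)\,db\,,
\end{equation}
understood at $a=0$ as the limit from the right. Consequently,
\begin{equation}\label{aderiv}
J=\exp\int_0^tw\,dt'\,,\qquad \partial_a\big[\bu(Q)\big]=\bW J\,,\qquad
\partial_a\bW=\bu(Q)J-\bP\,,
\end{equation}
and
\begin{equation}\label{ahead}
\bW+\bu(Q)=\int_a^Le^{z(a)-z(b)}\,\bP(b)\,db\,.
\end{equation}
The canonical equations are
\begin{equation}\label{canon}
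Q_t=u(Q,t)\,,\qquad P_t=-\bW\cdot\bP\,,\qquad \dot p=-\bar w\,p\,,
\end{equation}
where $\bar w=\int G(z)P\,da$ is the mean of the two slopes of $u$ at $q$. The
kernel in (\ref{slope}) is antisymmetric, so $\int\bW\cdot\bP\,da=-\bar wp$.
Given the second equation, the third therefore says that $p+\int P\,da$ is
constant.

The measure $\frac12(|\bu|^2-|\bu_x|^2)_x$ equals $\bu_x\cdot\bmm$ away from
$q$ and has the atom $\bar wp$ at $q$. Pairing (\ref{ansatz}) with a test
function thus shows that solutions of (\ref{canon}) are weak solutions of
(\ref{plane}). They conserve energy, since differentiation of
$\|\bu\|_{H^1}^2=\int\bmm\cdot G*\bmm$ gives
\[
2\int\big(Q_t\,\bW\cdot\bP+u(Q)P_t\big)\,da
+2\big(\dot q\,\bar wp+u(q)\,\dot p\big)=0\,.
\]
For $x>q$ the function $f$ is continuous, and $u$ is $C^1$ by
(\ref{pressure}). Hence $Q_{tt}=-\Pi_x(Q)$ and $J_{tt}=(f-\Pi)J$. Since
$w=J_t/J$, we obtain the Riccati equation behind the steepening lemmas of
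\cite{CaHo1993,HoONTr2009},
\begin{equation}\label{riccati}
w_t=-\tfrac12w^2-\tfrac12|E|^2+K(Q,t)\,,\qquad K=u^2+\tfrac12|v|^2-\Pi\,.
\end{equation}

\section{Flat fronts: Steering by small smooth perturbations}

The pair solution suggests a construction. Reversed in time and reflected, it
describes a front that captures momentum orthogonal to its own. If the
captured momentum is small, the front turns a little and keeps its amplitude
to first order. We arrange for this to happen continuously. Put
$\wt{a}=1+|a|$.

\begin{result}{Theorem 1 (Steering of a flat front).}
Let $n\ge2$, $0<\theta<1$ and $k\in\{0,1,2,\dots\}$. There are $\eta_0,C>0$
with the following property. Let $0<\eta\le\eta_0$, and let
$\gamma:[0,\infty)\to\R^{n-1}$ be a smooth path that vanishes near $0$ and
satisfies
\begin{equation}\label{hyp}
|\gamma(b)-2\gamma(a)|\le\theta\quad(0\le a\le b)\,,\qquad
|\gamma^{(j)}(a)|\le\frac{\eta}{\wt a}\quad(1\le j\le k+1)\,.
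\end{equation}
Then there is a smooth function $m_0$, supported in the support of $\gamma'$
and with $|m_0^{(j)}(a)|\le C\eta/\wt a$ for $0\le j\le k$, such that the
initial velocity
\begin{equation}\label{data}
\bu(x,0)=e^{-|x|}\,\be_1+G*(m_0,\,2\gamma')
\end{equation}
has a global weak solution
$\bu\in C([0,\infty);H^1)\cap L^\infty(0,\infty;W^{1,\infty})$. Its energy is
a constant $2c^2$, with $|c-1|\le C\eta$. It is smooth in $x$ except for one
corner at $x=q(t)$, where $\dot q\ge1/C$. For all $t\ge0$,
\begin{equation}\label{track}
\Big\|\,\bu(\cdot,t)-\Big(\sqrt{c^2-|\gamma(q(t))|^2}\,,\ \gamma(q(t))\Big)\,
e^{-|\,\cdot\,-q(t)|}\Big\|_{H^1}\le\frac{C\eta}{\sqrt{1+t}}\,.
\end{equation}
\end{result}

\paragraph{Consequences for stability.}
The perturbation in (\ref{data}) is $O(\eta)$ in $W^{k,\mu}$ for each
$1<\mu\le\infty$, and in particular in $H^k$. Let $\Gamma$ be a smooth path
that vanishes near $0$ and has bounded derivatives of every order. Put
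$\gamma(a)=\Gamma(\epsilon\log(1+a))$. The second condition in (\ref{hyp})
then holds with $\eta=O(\epsilon)$. The first holds with $\theta=|V_\infty|$
if $\Gamma$ runs monotonically along the segment from $0$ to $V_\infty$ and
then stops. It holds with $\theta=3/4$ if $\Gamma$ is any nonzero periodic
path with $|\Gamma|\le1/4$. Moreover, (\ref{track}) gives
$\dot q=u(q,t)=\sqrt{c^2-|\gamma(q)|^2}+o(1)$. These two choices yield the
following statement.

\begin{result}{Corollary (Instability of flat fronts).}
Let $n\ge2$, $k\ge1$ and $\delta>0$.

(i) For every $V_\infty\in\R^{n-1}$ with $0<|V_\infty|<1$, the flat front has
a perturbation of $H^k$ norm less than $\delta$, with smooth and compactly
supported momentum, for which
\[
\bu(\cdot+q(t),t)\to\big(\sqrt{c^2-|V_\infty|^2},\,V_\infty\big)e^{-|\cdot|}
\quad\hbox{in }H^1\hbox{ as }t\to\infty\,,\qquad |c-1|<\delta\,.
\]
The possible final speeds are therefore dense in $(0,1)$.

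(ii) It also has a smooth perturbation of $H^k$ norm less than $\delta$ for
which the speed $\dot q(t)$ has no limit.
\end{result}

\noindent
The restriction $\mu>1$ is sharp. Indeed, (\ref{ansatz}) gives
$\|v(\cdot,t)\|_{H^1}\le\|\rho_0\|_{L^1}/\sqrt2$, so tangential momentum that
is small in $L^1$ turns the front only slightly.

\paragraph{Capture as a fixed point problem.}
We now prove Theorem 1. If $P=\rho_0\cdot\sigma$, then the equation for $P$ in
(\ref{canon}) follows from $\sigma_t=-w\sigma-E$. Ahead of the front $w$ is
negative, so this equation is unstable forward in time. As in the
Lyapunov--Perron construction of stable manifolds, we solve it backward while
solving for $Q$ forward. This determines $m_0$. The total captured momentum is
not small, and we use degree theory in place of a contraction.

Fix $\theta'\in(\theta,1)$, and put $\kappa=\frac12\sqrt{1-\theta'^2}$ and
$\beta=\kappa/2$. Choose a smooth compactly supported map
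$\Psi:\R^{n-1}\to\R^{n-1}$ such that
\[
|\Psi|\le1/\kappa\,,\qquad
\Psi(E)=\frac{E}{\sqrt{1-|E|^2}}\quad\hbox{for }|E|\le\theta'.
\]
Take $T\ge1$, $L=2T+4$ and $\mathcal X=C([0,L]\times[0,T];\R^{n-1})$. For
$\lambda\in[0,1]$ and $\phi\in\mathcal X$, set
\[
\rho_0=2\lambda\gamma'\,,\qquad P=2\gamma'\cdot\phi\,,\qquad
p(t)=2+\int_0^L\big(P(a,0)-P(a,t)\big)\,da\,.
\]
With these given coefficients,
\[
Q_t(a)=p\,G\big(Q(a)-Q(0)\big)+\int_0^LG\big(Q(a)-Q(b)\big)P(b)\,db\,,
\qquad Q(a,0)=a\,,
\]
is a globally Lipschitz differential equation in $C[0,L]$. Its solution
depends continuously on $\phi$ and is independent of $\lambda$. It is the flow
of the Lipschitz field $u$, so it is increasing and bi-Lipschitz in $a$, and
(\ref{slope})--(\ref{ahead}) hold. Now solve
\begin{equation}\label{sigma}
\sigma_t=-w\sigma-E\,,\qquad \sigma(a,T)=\Psi\big(E(a,T)\big)\,,
\end{equation}
and define $\mathcal F(\lambda,\phi)=\lambda\sigma$.

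The map $\mathcal F$ is continuous. For $\phi$ in a bounded set, $\bW$ is
bounded and uniformly Lipschitz in $a$ by (\ref{aderiv}), so $\sigma$ is
bounded and uniformly Lipschitz in $(a,t)$. Hence $\mathcal F$ is compact. At
a fixed point $\phi=\mathcal F(\lambda,\phi)$ we have $P=\rho_0\cdot\sigma$,
and all three equations (\ref{canon}) hold.

Put $s=a-q(t)$. Let $\mathcal O\subset\mathcal X$ be the bounded open set of
those $\phi$ for which, on all of $[0,L]\times[0,T]$,
\begin{equation}\label{O}
|\phi|<\frac2\kappa\,,\qquad s-3<z<\Phi(s)\,,\qquad
\Phi(s)=\begin{cases}s+3\,,&s\ge0\,,\\ 3e^{\beta s},&s\le0\,.\end{cases}
\end{equation}
For $\phi=0$ we have $q=t$ and $z=\log(1+(e^a-1)e^{-t})$, so
$s\le z\le\log(1+e^s)$. Thus $0\in\mathcal O$.

\begin{result}{A priori bound.}
For $\eta$ small, independently of $T$ and $\lambda$, every fixed point of
$\mathcal F(\lambda,\cdot)$ in the closure of $\mathcal O$ lies in
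$\mathcal O$.
\end{result}

\noindent
Since $\mathcal F(0,\cdot)=0$, this bound and the homotopy invariance of the
Leray--Schauder degree \cite{LeSc1934} give
$\deg(I-\mathcal F(1,\cdot),\mathcal O,0)=1$. So there is a fixed point with
$\lambda=1$.

The next four paragraphs prove the bound. In them $\phi$ is a fixed point that
satisfies (\ref{O}) with weak inequalities. No constant depends on $\eta$, $T$
or $\lambda$.

\paragraph{The solution stays near an oblique peakon.}
Write $\bar a=\max(a,q)$. From (\ref{O}) and $z\ge0$ we have
\begin{equation}\label{geom}
|Q-\bar a|\le3\,,\qquad \min(z,1)\le3e^{-\beta(\bar a-a)}\,,\qquad
|\bP|\le C\eta/\wt a\,.
\end{equation}
Let $\bA=(U,V)=\bu(q,t)$, so that $\dot q=U$, and let
$\br=\bu-\bA e^{-|x-q|}$. By (\ref{ansatz}), $\br$ vanishes for $x\le q$, and
\[
\br(Q(a))=\int_0^LD(a,b)\,\bP(b)\,db\,,\qquad
D=\tfrac12e^{-|z(a)-z(b)|}\big(1-e^{-2\min(z(a),z(b))}\big).
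\]
The last factor in $D$ is at most
$2\min(z(a),1)^{1/2}\min(z(b),1)^{1/2}$. Therefore (\ref{geom}) and
$|\bar a-b|\le|\bar a-\bar b|+(\bar b-b)$ give
\[
D(a,b)\le C\,e^{-\beta(\bar a-a)/2}\,e^{-\beta|\bar a-b|/2}\,.
\]
We use repeatedly that
$\int_\R e^{-\beta|y-b|/2}\wt b^{-1}db\le C\wt y^{-1}$. It follows that
\begin{equation}\label{rpoint}
|\br(Q(a))|\le\int_0^LD(a,b)\,|\bP(b)|\,db
\le\frac{C\eta}{\wt{\bar a}}\,e^{-\beta(\bar a-a)/2}\,.
\end{equation}
Since $\br-\br_{xx}=\bmm-2\bA\delta(x-q)$ and $\br(q)=0$, we obtain
\begin{equation}\label{rnorm}
\|\br\|_{H^1}^2=\int_0^L\br(Q)\cdot\bP\,da\le\frac{C\eta^2}{\wt{q_+}}\,,
\qquad q_+=\max(q,0)\,.
\end{equation}
The condition $\br(q)=0$ also makes $\br$ orthogonal in $H^1$ to
$\bA e^{-|x-q|}$. If $2c^2$ denotes the conserved energy, then
$2c^2=2|\bA|^2+\|\br\|_{H^1}^2$. Initially $\bA=\be_1+O(\eta)$. Hence
\begin{equation}\label{amp}
|c-1|\le C\eta\,,\qquad 0\le c^2-|\bA|^2\le C\eta^2/\wt{q_+}\,.
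\end{equation}
In particular, $|U|\le2$ and $q\le L-4$.

\paragraph{The captured tangential momentum.}
By (\ref{geom}), $e^{-z(b)}$ differs from the indicator function of $\{b<q\}$
by at most $Ce^{-\beta|b-q|}$. Thus
\begin{equation}\label{captured}
\int_a^Le^{-z(b)}\gamma'(b)\,db=\gamma(\bar a)-\gamma(a)+O(\eta/\wt q)\,.
\end{equation}
Taking $a=0$ gives
\begin{equation}\label{V}
V=\lambda\gamma(q_+)+O(\eta/\wt q)\,.
\end{equation}
Condition (\ref{hyp}) with $a=b$ says that $|\gamma|\le\theta$. For small
$\eta$ we therefore have $|V|\le\theta'$ and
$U^2\ge1-\theta^2-C\eta\ge4\kappa^2$. As $U$ is continuous and starts
positive,
\begin{equation}\label{U}
2\kappa\le U\le2\,,\qquad q(t)\ge2\kappa t\,.
\end{equation}
Suppose $z\le1$. Then $\bar a-q\le4$, so $V=\lambda\gamma(\bar a)+O(\eta)$.
Equations (\ref{ahead}), (\ref{rpoint}) and (\ref{captured}) now give
\begin{equation}\label{E}
E=\lambda\big(\gamma(\bar a)-2\gamma(a)\big)+O(z+\eta)\,,\qquad\hbox{so}\qquad
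|E|\le\theta+C(z+\eta)\,.
\end{equation}
This is the reason for the first condition in (\ref{hyp}).

\paragraph{The captured layer does not break.}
For the field $\bA e^{-|x-q|}$ one finds $f=\frac32U^2e^{-2|x-q|}$ and
$\Pi=U^2(e^{-|x-q|}-\frac12e^{-2|x-q|})$, so $K=\frac12|\bA|^2+O(z)$ at $x=Q$.
Adding $\br$ changes $\bu$ in $L^\infty$, and $f$ in $L^1$, by $O(\eta)$. For
$z\le1$, equation (\ref{riccati}) therefore reads
\begin{equation}\label{ric2}
w_t=\tfrac12\big(1-|E|^2-w^2\big)+O(z+\eta)\,.
\end{equation}

Let $z_0\in(0,\frac12)$ be a small number, to be fixed in this paragraph, and
assume $\eta\le z_0^2$. Call $z\ge z_0$ the {\it outer region} and $z\le z_0$
the {\it layer}. If $z(a)\ge z_0$ and $b\ge a$, then
$e^{z(a)-z(b)}\le CD(a,b)/z_0$. By (\ref{ahead}) and (\ref{rpoint}), in the
outer region
\begin{equation}\label{outer}
\bu(Q)=\bA e^{-z}+O\Big(\frac{\eta}{\wt a}\Big)\,,\qquad
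\bW=-\bA e^{-z}+O\Big(\frac{\eta}{z_0\wt a}\Big)\,.
\end{equation}
For small $z_0$ it follows that, in the same region,
\begin{equation}\label{drift}
z_t=-U(1-e^{-z})+O(\eta/\wt a)\le-\kappa(1-e^{-z_0})\,.
\end{equation}
Thus a particle that enters the layer never leaves it. By (\ref{E}) we may
also assume that $|E|\le\theta'$ in the layer.

Consider the final time $T$. Since $z(L,T)\ge L-q-3\ge1$, there is a label
$a_*<L$ with $z(a_*,T)=z_0$. On $[0,a_*]$ we have $P=\rho_0\cdot\Psi(E)$, so
the momentum terms from (\ref{aderiv}) cancel in
\[
\partial_a\Big(w+\sqrt{1-|E|^2}\Big)
=uJ-P-\Psi(E)\cdot(vJ-\rho_0)=\big(u-\Psi(E)\cdot v\big)J\,.
\]
The right side is $O(J)$, and $\int_0^{a_*}J\,da=z_0$. At $a_*$, equations
(\ref{outer}) and (\ref{amp}) give
\[
w+\sqrt{1-|E|^2}=-U+\sqrt{1-|V|^2}+O(z_0)=O(z_0)\,.
\]
Hence $w=-\sqrt{1-|E|^2}+O(z_0)$ throughout the layer at time $T$. For small
$z_0$ this lies in $[-2,-\kappa]$.

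In the layer $4\kappa^2\le1-|E|^2\le1$. For small $z_0$, equation (\ref{ric2})
thus gives $w_t>0$ when $w=-\kappa$, and $w_t<0$ when $w=-2$. So the interval
$[-2,-\kappa]$ is invariant backward in time. We fix $z_0$ accordingly, and
allow later constants to depend on it. We have proved that
\begin{equation}\label{layer}
-2\le w\le-\kappa\quad\hbox{and}\quad|E|\le1\qquad\hbox{whenever }z\le z_0\,.
\end{equation}

\paragraph{Recovery of the strict inequalities.}
Let $t_a$ be the first time at which the particle $a$ is in the layer, or $T$
if there is no such time. By (\ref{drift}), $t_a\le Ca$. Consequently the
errors $O(\eta/\wt a)$ of the outer region integrate in time to $O(\eta)$.

Before $t_a$ we have $Q_t\ge-C\eta/\wt a$, and in the layer
$Q_t=Ue^{-z}+O(\eta)>0$. Hence $z-s=Q-a\ge-C\eta>-3$.

The upper bound on $z$ is trivial for $a=0$. For $a>0$ put
$\zeta=\log(e^z-1)$, so that $\zeta_t=z_t/(1-e^{-z})$ and $\zeta(a,0)<a$. In
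the outer region (\ref{drift}) gives $\zeta_t=s_t+O(\eta/\wt a)$. Thus
$\zeta\le s+1$ up to time $t_a$. In the layer (\ref{layer}) gives
$z_t=\int_q^Qu_x\,dx\le-\kappa z$, so
$\zeta_t\le-\kappa\le-\beta U=\beta s_t$. On entry $\zeta$ is negative,
because $z_0<\log2$, and so $\zeta\le\beta\zeta\le\beta(s+1)$ at that time.
The inequality $\zeta\le\beta(s+1)$ then persists. In both regions,
\[
\zeta\le s+1\quad\hbox{if }s\ge0\,,\qquad
\zeta\le1+\beta s\quad\hbox{if }s\le0\,.
\]
Since $1+\log2<3$ and $e<3$, we conclude that $z=\log(1+e^\zeta)<\Phi(s)$.

It remains to bound $\phi$. By (\ref{outer}) and (\ref{layer}),
\[
w\le-\kappa g+g_1\,,\qquad |E|\le g+g_1\,,
\]
where $(g,g_1)=(1,0)$ in the layer and $(g,g_1)=(e^{-z},C\eta/\wt a)$ outside
it. Wherever $|\sigma|>1/\kappa$, equation (\ref{sigma}) gives
\[
-\partial_t|\sigma|\le w|\sigma|+|E|\le g_1\big(1+|\sigma|\big)\,.
\]
We have $|\sigma(a,T)|\le1/\kappa$ and $\int_0^Tg_1\,dt\le C\eta$. Gronwall's
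inequality yields $|\phi|\le|\sigma|\le1/\kappa+C\eta<2/\kappa$. This proves
the a priori bound.

\paragraph{Smoothness of the perturbation.}
From now on $\lambda=1$. For each label introduce a weight and a clock,
\[
h=e^{-z}+\wt a^{-1}\,,\qquad \tau(t)=\int_0^th\,dt'\,.
\]
By (\ref{outer}) and (\ref{layer}), $|\bW|+|\bu(Q)|\le Ch$. Moreover
$w\le-\beta h$ in the layer, and $w\le-\beta h+C/\wt a$ outside it. Since
$t_a\le Ca$,
\begin{equation}\label{Jdecay}
J(t')/J(t)\le Ce^{-\beta(\tau(t')-\tau(t))}\qquad(t\le t')\,.
\end{equation}
The solution of (\ref{sigma}) is
\begin{equation}\label{duhamel}
\sigma(t)=\Psi(E(T))\frac{J(T)}{J(t)}+\int_t^TE(t')\frac{J(t')}{J(t)}\,dt'\,.
\end{equation}
We claim that for each $j$ there are $C$ and $N$ such that
\begin{equation}\label{ind}
|\partial_a^j\bW|+\big|\partial_a^j[\bu(Q)]\big|\le Ch\,(1+\tau)^N\,,\qquad
|\partial_a^j\sigma|+|\partial_a^jJ|\le C(1+\tau)^N\,.
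\end{equation}
The first inequality holds for $j=0$. Suppose it holds up to order $j$, and
let $C$ and $N$ increase as needed. The $a$-derivatives of $\int_t^{t'}w$ up to
that order are then at most $C(1+\tau(t'))^N$. So the derivatives of
$J(t')/J(t)$ obey (\ref{Jdecay}) with an extra factor $(1+\tau(t'))^N$.
Differentiate (\ref{duhamel}), and use $h\,dt'=d\tau$ together with
\[
1+\tau(t')\le(1+\tau(t))\big(1+\tau(t')-\tau(t)\big)\,.
\]
This gives the second inequality up to order $j$. Next differentiate the last
two equations of (\ref{aderiv}) $j$ times, with
$\bP=2(\gamma'\cdot\sigma,\gamma')$. The derivatives of $\gamma'$ are $O(h)$,
so the first inequality holds at order $j+1$. The same induction shows that
these derivatives exist.

The argument is pointwise in $a$. At order $j$ its constants depend only on
$n$, $\theta$, $j$ and a bound for $\wt a|\gamma^{(i)}(a)|$, $1\le i\le j$.
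They are therefore independent of $T$, locally uniform in $a$ for every $j$,
and uniform in $a$ for $j\le k$. Since $\tau(0)=0$, the function
$m_0=2\gamma'\cdot\sigma(\cdot,0)$ satisfies the bounds stated in Theorem 1.

\paragraph{Passage to infinite time.}
The jump of $u_x$ at the front gives $p=U-w(0,t)\in[3\kappa,4]$. The
derivatives $Q_t$, $\sigma_t$ and $\dot p$ are uniformly bounded, and
$e^{-Ct}\le J\le C$. By (\ref{ind}) there is a sequence $T\to\infty$ along
which $c$ converges and $p$, $Q$, $\sigma$ converge locally uniformly, together
with all their $a$-derivatives. Because $Q(b)\ge b-3$ and $\bP$ is bounded,
dominated convergence applies to the integrals that give $\bu$ and $\bu_x$.
Both converge for every $x\ne q(t)$.

On bounded time intervals we have $|\bu|+|\bu_x|\le C/\wt x$, uniformly in
$T$. This follows from the bound $Ch$ and (\ref{geom}) on $[q,Q(L)]$, and from
the exponential form of $\bu$ outside that interval. Hence $\bu(\cdot,t)$
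converges in $H^1$, and the limit belongs to $C([0,\infty);H^1)$. The limit is
a weak solution with data (\ref{data}) and constant energy $2c^2$. It is
uniformly Lipschitz and smooth in $x$ away from $q$. It has a corner at $q$,
since $p\ge3\kappa$. Estimates (\ref{rnorm}), (\ref{amp}), (\ref{V}) and
(\ref{U}) pass to the limit. They give
\[
\bA=\big(\sqrt{c^2-|\gamma(q)|^2},\,\gamma(q)\big)+O(\eta/\wt q)\,,\qquad
\|\br\|_{H^1}\le C\eta\,\wt q^{-1/2}\,,\qquad q\ge2\kappa t\,.
\]
This is (\ref{track}), and Theorem 1 is proved. \hfill$\Box$

\section{Smooth solutions and spherical fronts in $n$ dimensions}

\paragraph{Smoothing the corner.}
The instability also occurs among classical solutions, so it does not depend
on a choice of weak solution.

\begin{result}{Lemma (Smooth approximation).}
Let $\bu$ be the solution constructed in Theorem 1, with $\gamma'$ of compact
support, and let $T>0$. Then $\bu$ is a limit in $C([0,T];H^1)$ of smooth
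solutions of (\ref{plane}) with compactly supported momentum.
\end{result}

\noindent
We give the corner a whole interval of labels, a device familiar from the
Lagrangian theory of CH \cite{HoRa2007}. Let $\gamma'$ be supported in
$(0,L)$, and extend $\rho_0=2\gamma'$ by zero to $[-1,L]$. The system
\begin{equation}\label{ode}
\begin{aligned}
Q_t(a)&=\int_{-1}^LG\big(Q(a)-Q(b)\big)P(b)\,db\,,\\
P_t(a)&=\int_{-1}^L\sgn(a-b)\,G\big(Q(a)-Q(b)\big)\,\bP(a)\cdot\bP(b)\,db
\end{aligned}
\end{equation}
is a locally Lipschitz differential equation in $C[-1,L]^2$. On $[0,L]$ take
$Q$ and $P$ from $\bu$. On $[-1,0]$ put $Q=q$ and $P=p\,\nu_a$, where
\[
\nu_t=\tfrac12\,p\,\nu(\nu-1)
\]
and $\nu(\cdot,0)$ is smooth and nondecreasing, equal to $0$ near $-1$ and to
$1$ near $0$. This logistic equation has a global solution with values in
$[0,1]$. For $a<0$ we find $P_t=P\,\big(p(\nu-\frac12)-\bar w\big)$, which is
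the second equation of (\ref{ode}). The other equations reduce to
(\ref{canon}). So we have a solution of (\ref{ode}) on $[0,T]$.

Now change the initial positions on $[-1,0]$ to $Q(a,0)=\epsilon a$. For small
$\epsilon>0$ the new solution of (\ref{ode}) exists on $[0,T]$, and it
converges uniformly to the old one as $\epsilon\to0$. The velocities
$\int G(x-Q)\bP\,da$ converge in $C([0,T];H^1)$, because translation is
continuous in $H^1$.

For $\epsilon>0$ the map $Q$ stays strictly increasing, being the flow of a
Lipschitz field. Relabel the particles by their initial positions. Then
(\ref{aderiv}) and (\ref{canon}) hold with no atom, and the initial momentum
is smooth and compactly supported. If $J$ and $P$ are $C^j$ in the label, then
$\bu(Q)$ and $\bW$ are $C^{j+1}$ by (\ref{aderiv}). The linear equations
$J_t=wJ$ and $P_t=-wP-E\cdot\rho_0$ then show that $J$ and $P$ are $C^{j+1}$.
So the solution is smooth in $x$, and by (\ref{plane}) also in $t$.
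\hfill$\Box$

\medskip
Apply the Lemma to part (i) of the Corollary, with $n=2$, $|V_\infty|$ near $1$
and $T$ large. For each $\delta\in(0,1)$ we obtain a smooth plane wave $(u,v)$
on an interval $[0,T]$, with $v$ scalar, such that
\begin{equation}\label{profile}
\big\|(u,v)(\cdot,0)-(e^{-|x|},0)\big\|_{H^1}<\delta\,,\qquad
\|u(\cdot,T)\|_{H^1}<\delta\,.
\end{equation}
This wave and all its derivatives are $O(e^{-|x|})$. It transfers almost all
of its energy from the normal to the tangential component.

\paragraph{Expanding spherical fronts.}
On $\R^n$ put $\bom=\mathbf{x}/|\mathbf{x}|$. Let $\bS_R$ be the positive
multiple of
\[
(1-\Delta)^{-1}\big[\bom\,\delta(|\mathbf{x}|-R)\big]
\]
that has unit $H^1$ norm. An outgoing spherical front of unit energy passes
through the states $\bS_R$ as its radius increases; see \cite{HoPuSt2004} for
the circular case. Each $\bS_R$ is a gradient, since its momentum is a
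multiple of the gradient of the indicator function of a ball.

\begin{result}{Theorem 2 (Instability of spherical fronts).}
Let $n\ge2$ and $0<\delta<1$. For every sufficiently large $R$ there is a
smooth finite-energy solution of (\ref{EPDiff}) on $\R^n\times[0,T_R]$, for
some $T_R>0$, such that
\[
\|\bu(\cdot,0)-\bS_R\|_{H^1(\R^n)}<\delta\,,
\]
while $\bu(\cdot,T_R)$ lies within $\delta$ of a divergence-free field in
$H^1(\R^n)$. In particular, its distance from every translate of every
$\bS_{R'}$, $R'>0$, is then at least $1-\delta$.
\end{result}

\noindent
The last assertion follows because gradients and divergence-free fields are
orthogonal in $H^1$. We prove the rest with $\delta$ replaced by a fixed
multiple of $\delta$, which is enough.

\paragraph{Wrapping the plane wave around a sphere.}
Fix $(u,v)$ and $T$ as in (\ref{profile}). Let
\[
\be_\varphi=(\omega_1^2+\omega_2^2)^{-1/2}(-\omega_2,\omega_1,0,\dots,0)\,.
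\]
Choose a smooth function $\chi$ of $\omega_1^2+\omega_2^2$, with values in
$[0,1]$, that vanishes near $0$ and equals $1$ outside a fraction $\delta^2$
of the unit sphere. For $n=2$ take $\chi=1$. Let $\psi$ be a smooth cutoff
supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$.
With $\xi=|\mathbf{x}|-R$, define for $0\le t\le T$
\[
\bu^R=\psi(\xi/R)\,\chi\,
\big[\,u(\xi,\chi t)\,\bom+v(\xi,\chi t)\,\be_\varphi\,\big]\,.
\]
This field is smooth and compactly supported. Each of its derivatives is
bounded uniformly in $R$.

Substitute $\bu^R$ into the left side of (\ref{EPDiff}), using
$\nabla=\bom\,\partial_\xi+(R+\xi)^{-1}\nabla_{\bom}$, and call the result
$\mathbf{F}$. Each term with a derivative on $\psi$ or with an angular
derivative is $O(R^{-1}e^{-|\xi|})$. Where $\psi=1$ the remaining terms
cancel. Indeed, for frozen $\bom$ they form the equation of a rotated plane
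wave, rescaled by the symmetry $\bu\mapsto\chi\bu(\cdot,\chi t)$. Where
$\psi\ne1$ we have $|\xi|\ge R/4$, and every term is $O(e^{-|\xi|})$.
Consequently, for $\mu\ge2$,
\begin{equation}\label{residual}
|\mathbf{F}|\le CR^{-1}e^{-|\xi|/2}\,,\qquad
\|\mathbf{F}\|_{L^\mu}\le CR^{(n-1)/\mu-1}\,,
\end{equation}
with constants independent of $R$.

\paragraph{Comparison with the exact solution.}
We use the local theory of Chae and Liu \cite{ChLi2012}. Data in $H^k(\R^n)$
with $k>n/2+3$ have a unique local classical solution of (\ref{EPDiff}), which
continues in $H^k$ as long as its $W^{1,\infty}$ norm remains bounded. Let
$\bu$ now denote the solution with initial value $\bu^R(\cdot,0)$.

The third derivatives cancel in the commutator of $1-\Delta$ with
$\bu\cdot\nabla$. So (\ref{EPDiff}) has the form
\[
\bu_t+\bu\cdot\nabla\bu+(1-\Delta)^{-1}\mathcal N(\bu)=0\,,
\]
where $\mathcal N(\bu)$ is a sum of bilinear terms of the types
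$\bu\,\nabla\bu$ and $\nabla\bu\,\nabla^2\bu$. The difference $\bd=\bu-\bu^R$
vanishes initially and satisfies
\[
\bd_t+\bu\cdot\nabla\bd+\bd\cdot\nabla\bu^R
+(1-\Delta)^{-1}\big(\mathcal N(\bu)-\mathcal N(\bu^R)+\mathbf{F}\big)=0\,.
\]
For $2\le\mu<\infty$, the operator $(1-\Delta)^{-1}$ maps $L^\mu$ to
$W^{2,\mu}$. The difference $\mathcal N(\bu)-\mathcal N(\bu^R)$ is bounded in
$L^\mu$ by $C(1+\|\bd\|_{W^{1,\infty}})\|\bd\|_{W^{2,\mu}}$. So are the terms
produced by commuting one or two derivatives through $\bu\cdot\nabla\bd$.
Integrating the transport term by parts, we obtain
\[
\frac{d}{dt}\|\bd\|_{W^{2,\mu}}\le
C\big(1+\|\bd\|_{W^{1,\infty}}\big)\|\bd\|_{W^{2,\mu}}
+C\|\mathbf{F}\|_{L^\mu}\,.
\]
First take $\mu=2n$. Then $W^{2,\mu}\subset W^{1,\infty}$, and the forcing
tends to zero as $R\to\infty$ by (\ref{residual}). For large $R$, Gronwall's
inequality and continuity keep $\|\bd\|_{W^{1,\infty}}\le1$, so $\bu$ exists on
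all of $[0,T]$. Now take $\mu=2$. It follows that
\begin{equation}\label{error}
\|\bd(\cdot,T)\|_{H^2}\le CN_R/R\,,\qquad
N_R=\big(2\,|S^{n-1}|\,R^{n-1}\big)^{1/2}.
\end{equation}

For each profile $\mathbf{f}(\xi,\bom)$ that occurs here, polar coordinates
give
\[
\|\psi(\xi/R)\,\mathbf{f}\|_{H^1(\R^n)}^2=R^{n-1}
\Big(\int_{S^{n-1}}\|\mathbf{f}(\cdot,\bom)\|_{H^1(\R)}^2\,d\bom+o(1)\Big).
\]
Put $\mathbf{s}=\psi(\xi/R)e^{-|\xi|}\bom$. Then
$(1-\Delta)\mathbf{s}=2\bom\,\delta(\xi)+O(R^{-1}e^{-|\xi|})$, and so
$\|\mathbf{s}-N_R\bS_R\|_{H^1}=o(N_R)$. We use (\ref{profile}) where $\chi=1$,
and the conserved energy of the plane wave on the rest of the sphere. With an
absolute constant $C_0$, this gives
\[
\|\bu(\cdot,0)-N_R\bS_R\|_{H^1}
+\big\|\psi\,\chi\,u(\xi,\chi T)\,\bom\big\|_{H^1}
\le\big(C_0\delta+o(1)\big)N_R\,.
\]
The remaining part of $\bu^R(\cdot,T)$ is
$\psi\chi\,v(\xi,\chi T)\,\be_\varphi$. It is divergence free, because its
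coefficient is invariant under rotations of the $(x_1,x_2)$-plane. In view of
(\ref{error}), the rescaled solution $N_R^{-1}\bu(\cdot,t/N_R)$ has the
required properties, with $T_R=N_RT$. \hfill$\Box$

\paragraph{What remains of the conjecture.}
The theorem of Constantin and Strauss extends neither to flat fronts nor to
spherical ones in any dimension $n\ge2$. This is consistent with the emergence
of fronts seen in \cite{HoSt2003,HoSt2013}. The solutions of Theorem 1 keep
their peakon profile, while their speed and the direction of their velocity
change by amounts of order one. Two narrower questions are not decided here.
One is nonlinear stability under perturbations that keep all the momentum on
a single sheet. The other is the stability of a spherical front perturbed at a
fixed radius, since the radius in Theorem 2 grows as $\delta\to0$.

\end{document}
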